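# An elementary proof of homological stability for discrete surface diffeomorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nariman proved that the diffeomorphism groups of surfaces, regarded as discrete groups, satisfy homological stability in degrees $k\le(2g-2)/3$. His proof combines the Mather–Thurston theorem with Randal-Williams's stability theorem for tangential structures. We give a short direct proof with the same range. It uses no foliation theory, no earlier stability theorem and no earlier connectivity theorem for arc complexes.

## 1. Introduction

Surfaces are compact, oriented and smooth. Let $G(S)$ be the **discrete** group of orientation-preserving $C^\infty$ diffeomorphisms of $S$ that are the identity near $\partial S$. An inclusion $S\subset S'$ gives an inclusion $G(S)\subset G(S')$, by extension by the identity. Homology has integer coefficients unless stated otherwise.

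**Theorem A** (Nariman). *Let $S\subset S'$ be connected surfaces, where $S$ has genus $g$ and nonempty boundary and $S'$ may be closed. Then*
$$H_k(G(S))\longrightarrow H_k(G(S'))$$
*is surjective for $3k\le 2g$ and is an isomorphism for $3k\le 2g-2$.*

The case $\Sigma_{g,1}\subset\Sigma_{g+1,1}$ is the main theorem of [N1], Theorem 0.1 in the arXiv numbering, which answered a question of Morita. The general statement is [N1, Theorem 1.14]. Nariman then uses stability to identify the stable homology with that of an infinite loop space. That identification is a separate theorem and is not reproved here.

### Previous work

Bowden [Bow] proved stability for $k\le3$ and $g\ge8$. To my knowledge, Nariman's is the only previous proof of Theorem A. It rests on three results:

1. the Mather–Thurston theorem [Th], in an equivariant form;
2. the connectivity of Haefliger's classifying space for framed codimension-two structures;
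3. Randal-Williams's stability theorem for surfaces with tangential structure [RW], which depends in turn on Harer's connectivity theorem for arc complexes [Har] and on the homotopy type of spaces of arcs.

In dimensions $2n\ge6$ Nariman gave a direct proof, with slope $1/2$ [N2]. He notes in [N1] that it does not carry over verbatim to surfaces.

For mapping class groups, stability is due to Harer [Har]. The slope $2/3$ is due to Boldsen [Bol] and Randal-Williams [RW], building on unpublished work of Harer. The streamlined proofs of Wahl [W] and Harr–Vistrup–Wahl [HVW] use Harer's connectivity theorem and then a further connectivity theorem for an "ordered" or "disordered" subcomplex. Hatcher–Vogtmann [HV] simplify the connectivity arguments but obtain slope $1/2$.

### What is new

We let the discrete group act on actual arcs, not on isotopy classes. The only inputs are the classification of surfaces, basic differential topology (collars, transversality, the disc theorem) and textbook group homology [Br]. Three things keep the proof short.

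- An arc carries the germ of a tubular neighbourhood. Its stabilizer is then, by definition, the group of the cut surface.
- A sliding argument (Lemma 4), which I believe is new, replaces Harer's lengthy analysis of arcs between two sets of boundary points.
- We only compare the orbits of a group with those of a subgroup. We need neither transitivity nor a list of the orbits, so no ordered or disordered subcomplex appears.

The other ideas are adapted from the literature and are proved here in full. Germs, relative arguments for non-transitive actions, and conjugation of compactly supported chains appear in [N2]; the last goes back to McDuff [McD]. The surgery in Lemma 3 is Hatcher's [Hat]; see [DHNS] for a related contractibility theorem for actual arcs. The filtration in Proposition 2 follows Harer. The relative induction and twisting trick in §5, and the treatment of closed surfaces in §6, follow [RW] and [W], with antecedents in the work of Harer and Boldsen.

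## 2. Arcs and chains

Until §6, $S$ is connected, has nonempty boundary and has genus $g$.

An **arc** in $S$ is the germ along $[0,1]\times\{0\}$ of an orientation-preserving embedding $e\colon[0,1]\times\mathbb R\to S$ with $e^{-1}(\partial S)=\{0,1\}\times\mathbb R$. Its **end germs** are its germs at $(0,0)$ and $(1,0)$. Topological words such as "disjoint" refer to the core $e([0,1]\times\{0\})$. When we construct an arc we describe only its core, and choose any germ along it that has the required end germs.

A **system** $\sigma$ is a finite set of pairwise disjoint arcs. Write $S_\sigma$ for $S$ cut along $\sigma$, with corners rounded. Call $\sigma$ **nonseparating** if $S_\sigma$ is connected.

The group $G(S)$ acts on arcs and preserves end germs. An element fixes an arc exactly when it is the identity near the core. So the subgroup fixing all arcs of $\sigma$ is $G(S_\sigma)$.

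We use the following standard facts.

**(F1)** A system is nonseparating if and only if the classes of its arcs in $H_1(S,\partial S;\mathbb Z/2)$ are linearly independent.

**(F2)** An arc joining two different boundary circles is nonseparating. Cutting along it merges these circles and preserves the genus. Cutting along a nonseparating arc with both ends on one circle splits that circle and lowers the genus by one. In both cases the first Betti number $b_1$ drops by one. Cutting along a separating arc preserves the total genus and the total $b_1$.

**(F3)** Two distinct boundary points are joined by a nonseparating arc, with any prescribed end germs, if they lie on different circles or if $g\ge1$.

We can **slide** an end of an arc $c$ along a boundary interval $I$ that avoids its other end. The new arc has the same class mod 2 and lies in as thin a neighbourhood of $c\cup I$ as we like.

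**Lemma 1.** *If $a$ and $b$ are nonseparating arcs with the same end germs, then $ha=b$ for some $h\in G(S)$.*

*Proof.* The identity near $\partial S$ and the map $b\circ a^{-1}$ near $a$ agree near the ends of $a$. Together they give an orientation-preserving diffeomorphism from a regular neighbourhood of $\partial S\cup a$ to one of $\partial S\cup b$. The complementary surfaces are connected, and by (F2) they have the same genus and the same number of boundary circles. By the classification of surfaces and the uniqueness of collars, the diffeomorphism extends over them. ∎

We compute group homology with the bar complex. The **support** of a chain $z$ of $G(S)$ is the union of the supports of the finitely many diffeomorphisms occurring in it. It is a compact subset of the interior of $S$.

Write $f^h=hfh^{-1}$, and extend this notation to chains, so that $\operatorname{supp}z^h=h(\operatorname{supp}z)$. Conjugation is chain homotopic to the identity:
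$$z^h-z=\partial P_hz+P_h\partial z, \tag{1}$$
where
$$P_h[f_1|\cdots|f_q]=\sum_{i=0}^q(-1)^i\,[f_1|\cdots|f_i|h^{-1}|f_{i+1}^h|\cdots|f_q^h].$$

## 3. The complex of nonseparating systems

Let $U,V\subset\partial S$ be nonempty open sets with finitely many components. They may overlap. An arc **joins $U$ to $V$** if one of its ends is in $U$ and the other is in $V$; its direction is irrelevant.

Let $X$ be the simplicial complex whose vertices are the nonseparating arcs joining $U$ to $V$ and whose simplices are all systems of such arcs. Let
$$Y=Y(S;U,V)\subset X$$
be the subcomplex of nonseparating systems. We use the convention $\widetilde H_{-1}(\emptyset)=\mathbb Z$.

**Proposition 2.** *$\widetilde H_i(Y(S;U,V))=0$ for $i\le g-2$.*

The proof uses two lemmas. The first treats two special positions of $U$ and $V$, and the second reduces the remaining position to one of these.

**Lemma 3 (surgery).** *Suppose that $g\ge1$ and that either (i) $U\cap V\neq\emptyset$, or (ii) no boundary circle meets both $U$ and $V$. Then $X$ is contractible.*

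*Proof.* Let $F$ be a finite set of vertices. It suffices to contract, inside $X$, the subcomplex spanned by $F$. Choose a vertex $a$ that is transverse to all arcs of $F$ and shares no end with them. Let $a$ start in $U$, and in case (i) let it start in $U\cap V$.

We induct on $\sum_{c\in F}|a\cap c|$. If the sum is zero, the subcomplex lies in the star of $a$.

Otherwise let $a'$ be the initial segment of $a$ up to its first intersection with an arc of $F$, say $c$. Form two arcs by running alongside $a'$, turning just before $c$, and running alongside $c$ to one of its ends. Call them $c_U$ and $c_V$, according to the end of $c$ that is reached. If drawn closely enough, each is disjoint from $c$ and from every arc of $F$ disjoint from $c$. Each also meets $a$ transversely, in fewer points than $c$ does.

At least one of them is a vertex $c'$ of $X$. In case (i) both join $U$ to $V$, and $[c_U]+[c_V]=[c]\ne0$ mod 2, so one of them is nonseparating. In case (ii) the arc $c_V$ joins $U$ to $V$, and so is nonseparating by (F2).

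If a simplex $\tau\subset F$ contains $c$, then $\tau\cup\{c'\}$ is a simplex of $X$. So replacing $c$ by $c'$ changes the inclusion map by a homotopy. It also lowers the sum. ∎

**Lemma 4 (sliding).** *Suppose that $U\cap V=\emptyset$ and that some boundary circle meets both $U$ and $V$. Then $V$ has a component $J$ such that the inclusion*
$$Y=Y(S;U,V)\ \subset\ Y^+=Y(S;U\cup J,V)$$
*is injective on reduced homology.*

*Proof.* On that circle, choose a component $J$ of $V$ that is next to a component of $U$, with no point of $U\cup V$ between them. Picture this component of $U$ to the left of $J$. Call a vertex of $Y^+$ *old* if it lies in $Y$, and *new* otherwise. A new arc has both ends in $V$, at least one of them in $J$.

We show that every finite subcomplex $K\subset Y^+$ admits a continuous map to $Y$ that is the identity on $K\cap Y$. This proves the lemma, because a cycle of $Y$ that bounds in $Y^+$ bounds in some such $K$. We induct on the number of new vertices of $K$. If there are none, then $K\subset Y$.

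Among all ends in $J$ of new vertices of $K$, let $x$ be a leftmost one, and let $b$ be a new vertex ending there. We want to slide this end of $b$ leftwards into $U$. Call a neighbour of $b$ in $K$ an *obstacle* if it has an end in $J$ to the left of $x$. By the choice of $x$ every obstacle is old, so its other end is in $U$.

*Removing an obstacle.* Choose an obstacle $a$ whose end $y\in J$ is closest to $x$. Push the embedded path $a\cup[y,x]\cup b$ slightly off itself, to the side on which the surface lies along $[y,x]$. This gives an arc $c$ disjoint from $a$ and $b$, with
$$[c]=[a]+[b]\pmod 2.$$
One end of $c$ is next to the end of $a$ in $U$. The other is next to the second end of $b$, which lies in $V$ and is either outside $J$ or to the right of $x$. So $c$ is old and has no end in $J$ to the left of $x$. We may assume that $c$ is not already a vertex of $K$.

Let $\{a,b\}\sqcup\rho$ be a simplex of $K$. By the choice of $a$, no arc of $\rho$ ends in $[y,x]$. Thus $c$, drawn closely enough, is disjoint from every such $\rho$. By (F1), both
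$$\{a,c\}\cup\rho\qquad\text{and}\qquad\{c,b\}\cup\rho$$
are simplices of $Y^+$.

Therefore the subdivision of $K$ at the edge $\{a,b\}$, with $c$ as the midpoint, is again a subcomplex of $Y^+$. Replace $K$ by this homeomorphic complex. Simplices not containing $b$ are unchanged, the new vertices are the same, and there is one obstacle fewer.

*Sliding.* Repeat this until no obstacles remain. Then slide the end $x$ of $b$ leftwards until it just enters $U$. The result $b'$ is old, is disjoint from all neighbours of $b$, and has $[b']=[b]$. By (F1), replacing $b$ by $b'$ defines a simplicial map $K\to Y^+$. It fixes $K\cap Y$, and its image has one new vertex fewer. ∎

*Proof of Proposition 2.* We induct on $b_1(S)$, for all $U$ and $V$ at once. There is nothing to prove if $g=0$, so let $g\ge1$. If neither (i) nor (ii) of Lemma 3 holds, Lemma 4 lets us replace $U$ by $U\cup J$, and then (i) holds. So we may assume that $X$ is contractible. It remains to show that $H_{i+1}(X,Y)=0$ for $i\le g-2$.

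Call an arc of a system $\tau$ a *wall* of $\tau$ if its two sides lie in different components of $S_\tau$. A wall of a subsystem of $\tau$ is a wall of $\tau$. Deleting an arc that is not a wall merges no components, and so does not change the set of walls. Hence the simplices with at most $m$ walls form a subcomplex $X^m$, and $X^0=Y$.

Let $m\ge1$. A simplex with exactly $m$ walls is uniquely of the form $\sigma\sqcup\rho$. Here $\sigma$ is a simplex of $X$ with $m$ arcs, all of which are walls of $\sigma$, and $\rho$ is a possibly empty system that disconnects none of the components $C_1,\dots,C_r$ of $S_\sigma$. For fixed $\sigma$, the possible $\rho$ form the join
$$L_\sigma=Y(C_1;U_1,V_1)*\cdots*Y(C_r;U_r,V_r).$$
The sets $U_j$ and $V_j$ are the parts of $U$ and $V$ in $C_j$, with the ends of $\sigma$ removed. They are nonempty because $C_j$ borders an arc of $\sigma$.

Deleting an arc of $\sigma$ from $\sigma\sqcup\rho$ gives a simplex of $X^{m-1}$. So the relative chain complex splits as a sum over $\sigma$, and
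$$H_{i+1}(X^m,X^{m-1})\cong\bigoplus_\sigma\widetilde H_{i+1-m}(L_\sigma). \tag{2}$$

Cut along the arcs of $\sigma$ one at a time and apply (F2). The first cut is nonseparating, so $b_1(C_j)<b_1(S)$ for all $j$. At least one cut is separating, so the genera $g_j$ of the $C_j$ satisfy $\sum g_j\ge g-m+1$.

By induction and the Künneth formula for joins, $\widetilde H_l(L_\sigma)=0$ for $l\le\sum g_j-2$, and in particular for $l\le g-m-1$. So (2) vanishes for $i\le g-2$ and all $m\ge1$. ∎

## 4. A lemma on group actions

**Lemma 5.** *Let a group $G$ act on a semi-simplicial set $Z$, and let a subgroup $G'$ preserve a semi-simplicial subset $Z'$. Let $k\ge1$, and assume:*

*(a) $\widetilde H_i(Z)=0$ for $i\le k-1$, and $\widetilde H_i(Z')=0$ for $i\le k-2$;*

*(b) the map of orbit sets $Z'_p/G'\to Z_p/G$ is bijective for $0\le p\le k$;*

*(c) the stabilizers satisfy $H_{k-p}(G_\sigma,G'_\sigma)=0$ for all $\sigma\in Z'_p$ with $1\le p\le k$.*

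*Then $H_k(G,G')$ is generated by the images of the groups $H_k(G_c,G'_c)$, for $c\in Z'_0$.*

*Proof.* Let $C$ be the total bar complex of $G$ with coefficients in the chains of $Z$, which computes equivariant homology [Br, Ch. VII]. Let $C'\subset C$ be the corresponding complex for $G'$ and $Z'$.

By (a), the maps $H_k(C)\to H_k(G)$ and $H_{k-1}(C')\to H_{k-1}(G')$ are surjective, and $H_{k-1}(C)\to H_{k-1}(G)$ is injective. By the four lemma, $H_k(C/C')\to H_k(G,G')$ is surjective.

Filter $C/C'$ by the skeleta of $Z$. The $p$-th filtration quotient has no homology in degree $k$ if $p>k$. If $p\le k$, then by (b) and Shapiro's lemma its homology in degree $k$ is
$$\bigoplus_{\sigma\in Z'_p/G'}H_{k-p}(G_\sigma,G'_\sigma).$$
By (c) this vanishes unless $p=0$. So the term with $p=0$ surjects onto $H_k(C/C')$. ∎

## 5. Cutting along one arc

Given two distinct points $x,y\in\partial S$, define the **weight**
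$$w(S)=\begin{cases}2g-1&\text{if $x$ and $y$ lie on the same boundary circle,}\\ 2g&\text{otherwise.}\end{cases}$$
By (F3), if $w(S)\ge0$ then some nonseparating arc joins $x$ to $y$.

Cutting along a nonseparating arc that misses $x$ and $y$ lowers the weight by at most $2$. Indeed, by (F2), a cut that lowers the genus does not merge boundary circles.

**Theorem 6.** *Let $v$ be a nonseparating arc with ends $x$ and $y$. Then*
$$H_k(G(S),G(S_v))=0\qquad\text{for }3k\le w(S).$$

*Proof.* We induct on $k$, for all $S$ and $v$ at once. The case $k=0$ is trivial. Let $k\ge1$. Since $3k\le 2g$, we have $k\le g-1$.

Removing $x$ and $y$ from the one or two boundary circles containing them leaves two open intervals. With the boundary orientation, one starts at $x$ and the other starts at $y$. Call them $U$ and $V$ respectively. Put
$$G=G(S),\qquad G'=G(S_v),\qquad Z=Y(S;U,V),\qquad Z'=Y(S_v;U,V).$$
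Order the arcs of each simplex by their ends in $U$. This makes $Z'\subset Z$ semi-simplicial sets, acted on by $G'$ and $G$ respectively.

**Step 1: Lemma 5 applies.** Condition (a) follows from Proposition 2, since $k\le g-1$ and $S_v$ has genus at least $g-1$.

Let $c$ be a vertex of $Z$. If $x$ and $y$ lie on one circle of $S$, they lie on different circles of $S_c$, which has genus $g-1$. If they lie on different circles of $S$, they lie on one circle of $S_c$, which has genus $g$. In both cases $w(S_c)=w(S)-1$. Each further cut costs at most $2$, so
$$w(S_\sigma)\ge 3k-1-2p\qquad\text{for }\sigma\in Z_p. \tag{3}$$

For $p\ge1$ the right side of (3) is at least $3(k-p)$. So (c) is the induction hypothesis for the arc $v$ in $S_\sigma$.

For (b), let $\sigma\in Z_p$ with $0\le p\le k$. By (3), $w(S_\sigma)\ge0$, so $S_\sigma$ contains a nonseparating arc $v'$ with the end germs of $v$. Lemma 1 gives $h\in G$ with $hv'=v$, and then $h\sigma\in Z'$. This proves surjectivity on orbits.

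For injectivity, suppose that $\sigma$ and $h\sigma$ both lie in $Z'$, where $h\in G$. Then $v$ and $hv$ are nonseparating arcs of $S_{h\sigma}$ with the same end germs. Lemma 1 gives $f\in G(S_{h\sigma})$ with $fhv=v$. So $fh\in G'$, and $fh\sigma=h\sigma$.

**Step 2: each vertex contributes zero.** Fix a vertex $c$ of $Z'$ and put $T=S_{\{c,v\}}$. By Lemma 5, it remains to show that
$$H_k(G(S_c),G(T))\longrightarrow H_k(G,G')$$
is zero. Represent a class in the source by a $k$-chain $z$ of $G(S_c)$ whose boundary is a chain of $G(T)$.

Let $I$ be the closed boundary segment running from $x$ along $U$ to the end of $c$. Let $I'$ be the corresponding segment running from $y$ along $V$. Then
$$\gamma=v\cup I\cup c\cup I'$$
is an embedded circle.

*First we move $\partial z$ off a third arc.* Of the two cuts along $c$ and $v$, one splits a circle and the other merges two. So $T$ has genus $g-1\ge1$. By (F3), choose a nonseparating arc $d$ in $T$ joining $U\setminus I$ to $V\setminus I'$. It is disjoint from $\gamma$.

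The weight of $T$ with respect to the ends of $d$ is at least $2g-3\ge3(k-1)$. By induction, $H_{k-1}(G(T_d))\to H_{k-1}(G(T))$ is surjective. After adding a chain of $G(T)$ to $z$, we may therefore assume that $\partial z$ is a chain of $G(T_d)$.

*Next we twist $z$ off $v$.* Choose an annulus $A\subset S$ that is a regular neighbourhood of $\gamma$, thin enough to miss $d$ and $\operatorname{supp}\partial z$. When we travel around $\gamma$, we follow one of $I,I'$ with the boundary orientation and the other against it. Hence $I$ and $I'$ lie on different boundary circles of $A$.

Slide the ends of $c$ along $I$ and $I'$ to obtain an arc $c^*$ in $A$ with the end germs of $v$. The compact set $\operatorname{supp}z$ misses $c\cup\partial S$, so we can arrange that it misses $c^*$. Both $c^*$ and $v$ join the two boundary circles of $A$. Lemma 1 gives $t\in G(A)$ with $tc^*=v$. This element has three properties:

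- $z^t$ is a chain of $G'$, because its support misses $tc^*=v$;
- $(\partial z)^t=\partial z$, because $A$ misses $\operatorname{supp}\partial z$;
- $t\in G(S_d)$, because $A$ misses $d$.

Put $u=P_t\partial z$. By the third property, $u$ is a chain of $G(S_d)$. By the second property and (1) applied to $\partial z$, it is a cycle. By the first property and (1) applied to $z$,
$$[z]=-[u]\qquad\text{in }H_k(G,G').$$

*Finally we conjugate $u$ off $v$.* The support of $u$ misses $d\cup\partial S$. Slide the ends of $d$ back along $U$ and $V$ to obtain a nonseparating arc $d^*$ of $S$ that has the end germs of $v$ and misses $\operatorname{supp}u$. Lemma 1 gives $h\in G$ with $hd^*=v$. The cycle $u$ is homologous in $G$ to $u^h$, which is a chain of $G'$. So $[u]=0$ in $H_k(G,G')$, and hence $[z]=0$. ∎

## 6. Proof of Theorem A

We first consider the elementary ways of obtaining $S'$ from a connected surface $S$ of genus $g$.

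**(1) Attaching collars.** Given compact sets $K\subset\operatorname{int}S$ and $K'\subset\operatorname{int}S'$, pushing inwards along the collars gives $h\in G(S')$ that is the identity on $K$ and satisfies $h(K')\subset\operatorname{int}S$.

So every cycle of $G(S')$ is conjugate to a cycle of $G(S)$. Likewise, a chain of $G(S')$ whose boundary lies in $G(S)$ is conjugate to a chain of $G(S)$ with the same boundary. Thus $G(S)\to G(S')$ is a homology isomorphism in all degrees.

**(2) Attaching a pair of pants along two circles.** The pants contain an arc $v$, with both ends on the free circle, such that $S'_v$ is $S$ with collars attached. The weight of $S'$ is $2g+1$. By Theorem 6 and case (1), $H_k(G(S'),G(S))=0$ for $3k\le2g+1$. So $H_k(G(S))\to H_k(G(S'))$ is surjective for $3k\le2g+1$ and bijective for $3k\le2g-2$.

**(3) Attaching a pair of pants along one circle.** Take $v$ to join the two free circles inside the pants. Again $S'_v$ is $S$ with a collar attached, and now the weight is $2g$. So the map on $H_k$ is surjective for $3k\le2g$.

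Capping one free circle with a disc turns $S'$ into $S$ with a collar attached. By case (1), the map is therefore injective in all degrees. So it is bijective for $3k\le 2g$.

The inclusion $\Sigma_{g,1}\subset\Sigma_{g+1,1}$ is case (3) followed by case (2). **This proves that $H_k(G(\Sigma_{g,1}))\to H_k(G(\Sigma_{g+1,1}))$ is an isomorphism for $k\le(2g-2)/3$.** The general statement needs two more cases.

**(4) Attaching a disc, when $\partial S'\neq\emptyset$.** Write $S$ as a surface $S_0$ with a pair of pants attached as in case (3), where one of the free circles is the one being capped. By case (1), the composite
$$H_k(G(S_0))\to H_k(G(S))\to H_k(G(S'))$$
is always bijective. So the second map is always surjective, and by case (3) it is bijective for $3k\le2g$. In particular $H_k(G(S'),G(S))=0$ for $3(k-1)\le2g$.

**(5) Attaching a disc, when $S'$ is closed.** Let $Z_p$ be the set of $(p+1)$-tuples of germs at $0$ of orientation-preserving embeddings $\mathbb R^2\to S'$ with distinct centres. Face maps delete entries. Let $Z'\subset Z$ consist of the tuples centred in $\operatorname{int}S$.

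Both $Z$ and $Z'$ are acyclic, since any cycle can be coned off using a germ with an unused centre. By the disc theorem, $G(S')$ acts transitively on $Z_p$, and $G(S)$ acts transitively on $Z'_p$.

The stabilizers of $\sigma\in Z'_p$ consist of the diffeomorphisms that are the identity near its centres. They are thus the groups of $S'$ and of $S$ with $p+1$ open discs removed, and their inclusion is an instance of case (4). Lemma 5 now gives $H_k(G(S'),G(S))=0$ for $3(k-1)\le2g$. So the map on $H_k$ is bijective for $3k\le2g$.

**The general case.** By case (1) we may remove a collar from $S$ and assume that $S\subset\operatorname{int}S'$. Then $S'$ is obtained from $S$ by finitely many of the operations (1)–(5), passing through connected surfaces of genus at least $g$. Each operation is surjective on $H_k$ for $3k\le2g$ and bijective for $3k\le2g-2$. This proves Theorem A. ∎

**Remark.** The facts from differential topology used above hold in class $C^r$ for every integer $r\ge1$. With $C^r$ germs, the same proof gives Theorem A for $C^r$ diffeomorphisms.

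## References

[Bol] S. Boldsen, *Improved homological stability for the mapping class group with integral or twisted coefficients*, Math. Z. 270 (2012).

[Bow] J. Bowden, *The homology of surface diffeomorphism groups and a question of Morita*, Proc. Amer. Math. Soc. 140 (2012); arXiv:1102.4283.

[Br] K. S. Brown, *Cohomology of Groups*, Graduate Texts in Mathematics 87, Springer, 1982.

[DHNS] R. Dickmann, Z. Himes, A. Nolte and R. Shapiro, *Homotopy types of fine curve and fine arc complexes*, arXiv:2602.09897 (2026).

[Har] J. Harer, *Stability of the homology of the mapping class groups of orientable surfaces*, Ann. of Math. 121 (1985).

[Hat] A. Hatcher, *On triangulations of surfaces*, Topology Appl. 40 (1991).

[HV] A. Hatcher and K. Vogtmann, *Tethers and homology stability for surfaces*, Algebr. Geom. Topol. 17 (2017), 1871–1916.

[HVW] O. Harr, M. Vistrup and N. Wahl, *Disordered arcs and Harer stability*, Higher Structures 8 (2024); arXiv:2211.03858.

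[McD] D. McDuff, *The homology of some groups of diffeomorphisms*, Comment. Math. Helv. 55 (1980).

[N1] S. Nariman, *Stable homology of surface diffeomorphism groups made discrete*, Geom. Topol. 21 (2017), 3047–3092; arXiv:1506.00033.

[N2] S. Nariman, *Homological stability and stable moduli of flat manifold bundles*, Adv. Math. 320 (2017); arXiv:1406.6416.

[RW] O. Randal-Williams, *Resolutions of moduli spaces and homological stability*, J. Eur. Math. Soc. 18 (2016); arXiv:0909.4278.

[Th] W. Thurston, *Foliations and groups of diffeomorphisms*, Bull. Amer. Math. Soc. 80 (1974).

[W] N. Wahl, *Homological stability for mapping class groups of surfaces*, Handbook of Moduli, Vol. III (2013); arXiv:1006.4476.
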